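\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Wick's Theorem at High Level for Rational and Free Boson
Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotic value of every joint moment of modes on a single high
level of a module for a rational vertex operator algebra with positive module
weights. The answer is a Wick sum. It yields a central limit theorem for zero
modes, including the quantum KdV charges, and proves eigenstate thermalization
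with Gaussian statistics for typical states. We also treat free bosons and
Virasoro Verma modules.
\end{abstract}

\section{Introduction}

Let $V$ be a vertex operator algebra (VOA) and $M=\bigoplus_{n\geq 0}M_{n}$ an
irreducible $V$-module. A state $v\in V$ has modes
$o_{m}(v):M_{n}\rightarrow M_{n-m}$. For large $n$ these are very large
matrices, whose entries are the structure constants for one light and two heavy
states. The eigenstate thermalization hypothesis (ETH) \cite{De,S} predicts
their statistics. A diagonal entry should be close to the thermal expectation
value. The other entries should behave like centred Gaussian variables whose
variance is the inverse of the number of states, multiplied by a smooth function
of the energy difference. Whether this is so in two-dimensional conformal field
theory, where the infinitely many quantum KdV charges \cite{BLZ} commute with
the Hamiltonian, has been much discussed.

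Most of what is known concerns the first two moments. Kraus and Maloney
\cite{KM} found the average diagonal entry (see \cite{P} for rigorous bounds).
A formula for the mean square off-diagonal entry was derived in
\cite{BDD,HKT,RSS} by a formal inversion of the torus $2$-point function.
Maloney, Ng, Ross and Tsiares \cite{MNRT} computed thermal cumulants of KdV
charges up to fourth order, predicted their size in all orders, and concluded
that the charges are sharply peaked at high level. Datta, Kraus and Michel
\cite{DKM} argued similarly that stress tensor correlators in typical states are
thermal. For a single free boson, Eskin and Okounkov \cite[Appendix A]{EO} proved
a central limit theorem in the thermal ensemble for the zero modes given by
shifted power sums of a partition. Addabbo and Keller \cite{AK} have recently
sketched an asymptotic count of eigenspaces for special zero modes of weight two.
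As far as we know, the limiting distribution on a fixed level has not been
determined for general states in an interacting theory.

Here we solve this problem for rational VOAs whose non-vacuum modules have
positive weight. Theorem \ref{main} evaluates the normalized trace on $M_{n}$ of
any product of centred and rescaled modes with $m=O(\sqrt{n})$. Up to an error
$O(n^{-1/4})$, it is a sum over fixed-point-free involutions of products of an
explicit covariance. No average over neighbouring levels is taken. In the unitary
case it follows that the eigenvalues of a self-adjoint zero mode are
asymptotically normal, that nearly all vectors of \emph{every} orthonormal basis
are thermal, and that matrix elements between random vectors obey the Gaussian
ETH ansatz. The eigenvalue law differs from the random matrix law obtained for
projected operators in \cite{BFL} under an assumption of random orientation. We
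also find that the squared singular values of a non-zero mode cluster along an
arithmetic progression, with frequencies given by Planck's law. Our statements
concern whole levels. We prove nothing about the subspace of Virasoro primaries,
which are atypical \cite{DKM}.

The paper has the following plan. Section 2 recalls the required VOA theory and
proves a cluster property of vacuum correlation functions. Section 3 transfers
this property to the torus by means of Zhu's recursion and modularity theorems
\cite{Z}, and then isolates a single level by the circle method. This gives
Theorem \ref{main}. The passage from clustering to Gaussian fluctuations is
familiar for quantum spin systems \cite{GVV}, and the use of a modular
transformation to estimate cumulants follows \cite{MNRT}. Section 4 draws the
statistical consequences. In Section 5 we use the free boson formula of Mason and
Tuite \cite{MT} to extend the theorem to Fock and Verma modules, which are the
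setting of \cite{MNRT,DKM}.

We close the introduction with some notation. For $\tau $ in the upper half-plane
put $q=e^{2\pi i\tau }$ and $\tau ^{\prime }=-1/\tau $. We normalize the
Eisenstein series by $E_{k}=0$ for odd $k$ and
\[
E_{k}(\tau )=-\frac{B_{k}}{k!}+\frac{2}{(k-1)!}\sum_{l\geq 1}
\frac{l^{k-1}q^{l}}{1-q^{l}}
\]
for even $k\geq 2$. For $|\re z|<2\pi \,\im\tau $ set
\begin{equation}
P_{1}(z,\tau )=\frac{1}{2}\coth \frac{z}{2}-\sum_{l\geq 1}
\frac{q^{l}}{1-q^{l}}(e^{lz}-e^{-lz}),\qquad
P_{k+1}=-\frac{1}{k}\,\partial _{z}P_{k}.  \label{Pk}
\end{equation}
For $k\geq 2$ the function $P_{k}$ is elliptic with periods
$2\pi i,2\pi i\tau $, and
\begin{equation}
\tau ^{k}P_{k}(z,\tau )-P_{k}(z/\tau ,\tau ^{\prime })
=\tau ^{k}E_{k}(\tau )-E_{k}(\tau ^{\prime })
=\delta _{k,2}\frac{\tau }{2\pi i}.  \label{anomaly}
\end{equation}
For an integer $j\geq 1$ and real $\nu $, Euler's beta integral gives
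\begin{equation}
g_{j}(\nu ):=\frac{1}{2\pi }\int_{\mathbb{R}}
\frac{e^{i\nu s}\,ds}{(2\cosh (s/2))^{2j}}
=\frac{|\Gamma (j+i\nu )|^{2}}{2\pi \,(2j-1)!}.  \label{gj}
\end{equation}

We write $\mathrm{Inv}(r)$ for the set of permutations of $\{1,\ldots ,r\}$ with
square $1$, and $\mathcal{F}(r)$ for those having no fixed point. A transposition
$(ij)$ is always written with $i<j$. Given numbers $f(B)$ for the subsets
$B\subseteq \{1,\ldots ,r\}$, with $f(\emptyset )=1$, the \textit{truncated}
quantities $f^{T}(B)$ are defined by
\begin{equation}
f(B)=\sum_{B=B_{1}\sqcup \cdots \sqcup B_{b}}f^{T}(B_{1})\cdots f^{T}(B_{b}),
\label{trunc}
\end{equation}
the sum being over set partitions. If there is a set $I$ with
$f(B)=f(B\cap I)f(B\setminus I)$ for all $B$, then $f^{T}(B)=0$ whenever $B$
meets both $I$ and its complement.

\section{Vertex Operator Algebras}

For the general theory see \cite{FHL,Z}. In Sections 2--4 we assume that
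$V=\mathbb{C}\vac\oplus V_{1}\oplus V_{2}\oplus \cdots $ is simple, self-dual,
rational and $C_{2}$-cofinite, that its central charge $c$ is positive, and that
every irreducible module $N\not\simeq V$ has lowest weight $h_{N}>0$. Examples
are the lattice VOAs, the affine VOAs of positive integral level, the unitary
minimal models and the Moonshine module. Self-duality means that $L(1)V_{1}=0$.

Let $\omega $ be the conformal vector. Zhu's second VOA structure on $V$ has
vertex operators $Y[v,z]=Y(e^{zL(0)}v,e^{z}-1)$ and conformal vector
$\tilde{\omega}=\omega -\frac{c}{24}\vac$, with
\[
L[-1]=L(0)+L(-1),\qquad
L[0]=L(0)+\sum_{l\geq 1}\frac{(-1)^{l-1}}{l(l+1)}L(l).
\]
Let $V_{[k]}$ be the $k$-eigenspace of $L[0]$. It lies in
$V_{0}\oplus \cdots \oplus V_{k}$, and taking the top component is an isomorphism
$V_{[k]}\rightarrow V_{k}$. A primary state of weight $k$ lies in
$V_{k}\cap V_{[k]}$. On any module we define the modes of $v$ by
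\[
\mathcal{Y}(v,z)=Y(e^{zL(0)}v,e^{z})=\sum_{m\in \mathbb{Z}}o_{m}(v)e^{-mz}.
\]
Then $o_{m}(v)$ lowers the weight by $m$, and
$\mathcal{Y}(L[-1]v,z)=\partial _{z}\mathcal{Y}(v,z)$.

Let $\phi (v)\vac$ be the component of $v$ in $V_{0}$. For $j\geq 1$ let $Q_{j}$
be the kernel of $L(1)$ in $V_{j}$, with the symmetric bilinear form
$(u|v)\vac=u(2j-1)v$.

\begin{lemma}
\label{decomp} Every state has a unique expression
\[
v=\phi (v)\vac+\sum_{j\geq 1,\ l\geq 0}L[-1]^{l}v_{j,l},\qquad v_{j,l}\in Q_{j}.
\]
We have $e^{L(1)}(-1)^{L(0)}=(-1)^{L[0]}$. If $v\in V_{[k]}$ with $k\geq 1$, then
$v_{j,l}=0$ unless $j+l\leq k$ and $j+l\equiv k\pmod 2$. Moreover $v_{k,0}=0$ if
and only if $v\in L[-1]V_{[k-1]}$.
\end{lemma}

\textbf{Proof.} Since $L(1)V_{1}=0$, the sum of the $V_{j}$ with $j\geq 1$ is an
$\mathfrak{sl}_{2}$-module with positive weights, and so equals
$\bigoplus L(-1)^{l}Q_{j}$. The top component of $L[-1]^{l}u$ is $L(-1)^{l}u$.
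This gives the expression, the inequality $j+l\leq k$ and the last assertion.

Identify $L(l)$, $l\geq 0$, with the vector field $-t^{l+1}\partial _{t}$.
Conjugation by $\iota =e^{L(1)}(-1)^{L(0)}$ is then the substitution
$t\mapsto -t/(1+t)$. In the coordinate $z=\log (1+t)$ this is $z\mapsto -z$,
while $L[0]$ is $-z\partial _{z}$. So $\iota $ preserves $V_{[k]}$, and
inspection of top components shows that it acts there as $(-1)^{k}$. In
particular $\iota $ anticommutes with $L[-1]$. As it acts on $Q_{j}$ by
$(-1)^{j}$, the parity condition follows. $\qed$

\medskip The vacuum correlation functions are
\[
G(v_{1},w_{1};\ldots ;v_{r},w_{r})
=\phi \big(\mathcal{Y}(v_{1},w_{1})\cdots \mathcal{Y}(v_{r},w_{r})\vac\big).
\]
They are rational in the $e^{w_{j}}$, depend only on the differences of the
$w_{j}$, and are symmetric in the pairs $(v_{j},w_{j})$. Write $G(B)$ for the
function formed from the pairs with $j\in B$. Call $w=(w_{1},\ldots ,w_{r})$
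\textit{$\delta $-separated} if $w_{i}-w_{j}$ has distance at least $\delta $
from $2\pi i\mathbb{Z}$ for $i\neq j$, and put
$d(w)=\max_{i,j}\re(w_{i}-w_{j})$.

\begin{lemma}
\label{cluster} Fix the states and $\delta >0$. For $\delta $-separated $w$ we
have $G=O(1)$ and $G^{T}=O(e^{-d(w)})$.
\end{lemma}

\textbf{Proof.} By symmetry assume that $\re w_{1}\geq \cdots \geq \re w_{r}$,
and put $x_{j}=e^{w_{j+1}-w_{j}}$. Since $V$ has no negative weights, each $G(B)$
expands as a power series in $x_{1},\ldots ,x_{r-1}$. By locality it becomes a
polynomial on multiplication by a large power of
$\prod_{i<j,\ i,j\in B}(1-e^{w_{j}-w_{i}})$. Hence $G$ and $G^{T}$ are
polynomials in the $x_{j}$ divided by a power of the full product, and this
denominator is bounded away from zero.

Setting $x_{j}=0$ projects onto $V_{0}=\mathbb{C}\vac$ after position $j$, so
every $G(B)$ factorizes with $I=\{1,\ldots ,j\}$. Thus $G^{T}$ vanishes at
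$x_{j}=0$ for each $j$. Its numerator is therefore divisible by
$x_{1}\cdots x_{r-1}$, which has modulus $e^{-d(w)}$. $\qed$

\medskip We may now define, for real $\nu $,
\begin{equation}
W(u,v;\nu )=\frac{e^{\pi \nu }}{2\pi }\int_{\mathbb{R}}
G^{T}(u,s-\pi i;v,0)\,e^{i\nu s}\,ds.  \label{Wdef}
\end{equation}

\begin{lemma}
\label{Wformula} Put $v_{j}(\nu )=\sum_{l}(-i\nu )^{l}v_{j,l}$. Then
\[
W(u,v;\nu )=e^{\pi \nu }\sum_{j\geq 1}(-1)^{j}g_{j}(\nu )\,
(u_{j}(\nu )|v_{j}(-\nu )).
\]
\end{lemma}

\textbf{Proof.} For $u\in Q_{j}$ and $v\in Q_{j^{\prime }}$, M\"{o}bius
covariance gives
\[
G^{T}(u,w;v,0)=\delta _{j,j^{\prime }}(u|v)(2\sinh (w/2))^{-2j}.
\]
At $w=s-\pi i$ the last factor is $(-1)^{j}(2\cosh (s/2))^{-2j}$, and we use
(\ref{gj}). Applying $L[-1]$ to $u$ or to $v$ applies $\partial _{w}$ or
$-\partial _{w}$, which multiplies the integral by $-i\nu $ or $i\nu $. $\qed$

\medskip For an irreducible module $M$ the torus $r$-point function is
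\[
F_{M}(v,z;\tau )=\Tr_{M}\mathcal{Y}(v_{1},z_{1})\cdots
\mathcal{Y}(v_{r},z_{r})q^{L(0)-c/24}.
\]
For $r=1$ it is independent of $z_{1}$ and is written $Z_{M}(v_{1},\tau )$. We
put $Z_{M}(\tau )=Z_{M}(\vac,\tau )$. The following known results will be used.

\begin{theorem}
\label{zhu}
\begin{description}
\item[(i)] The trace converges for $\re z_{1}>\cdots >\re z_{r}>\re z_{1}-2\pi \,
\im\tau $. It extends to a function of the differences $z_{i}-z_{j}$, elliptic in
each $z_{j}$ with periods $2\pi i,2\pi i\tau $.

\item[(ii)] There are finitely many states $u_{\alpha }$ and polynomials
$R_{\alpha }$ in the $P_{k}(z_{i}-z_{j},\tau )$ and $E_{k}(\tau )$, all
independent of $M$, such that
$F_{M}(v,z;\tau )=\sum_{\alpha }R_{\alpha }(z,\tau )Z_{M}(u_{\alpha },\tau )$.

\item[(iii)] For $u\in V_{[k]}$ the vector $(Z_{M}(u,\tau ))_{M}$ transforms with
weight $k$ under $SL_{2}(\mathbb{Z})$, through a representation which is
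independent of $u$ and has finite image.

\item[(iv)] There is a matrix $S$ with $S_{MV}\neq 0$ for all $M$ such that, if
$v_{j}\in V_{[k_{j}]}$ and $K=\sum k_{j}$,
\[
F_{M}(v,z;\tau )=\tau ^{-K}\sum_{N}S_{MN}F_{N}(v,z/\tau ;\tau ^{\prime }).
\]
\end{description}
\end{theorem}

Parts (i) and (ii) are in \cite[Sections 4.3, 4.4]{Z}; part (ii) is obtained by
iterating Zhu's recursion. The transformation law in (iii) is due to Zhu (see
also \cite{DLM}) and the finiteness of the image to Dong, Lin and Ng \cite{DLN}.
The law in (iv) follows from (iii) and the identity
$F_{M}(v,z;\tau )=Z_{M}(Y[v_{1},z_{1}]\cdots Y[v_{r},z_{r}]\vac,\tau )$ of
\cite[Section 3]{MT}. That $S_{MV}\neq 0$ is proved in \cite{H}.

\section{Traces at High Level}

Fix an irreducible module $M$, and let $M_{n}$ be its subspace of weight
$h_{M}+n$. For large $n$ define $E$ and $y>0$ by
\begin{equation}
E=n+h_{M}-\frac{c}{24}=\frac{c}{24y^{2}}.  \label{ydef}
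\end{equation}
Thus $y$ is of order $n^{-1/2}$, and $2\pi y$ is the inverse temperature. We fix
$r$ states and a constant $A$, and allow any integers $m_{1},\ldots ,m_{r}$ with
$|m_{j}|\leq A/y$. Implied constants may depend on the states, $M$ and $A$, but
not on $n$ or the $m_{j}$. The letter $\epsilon $ denotes various positive
constants.

Write $\tau =x+iy$ with $|x|\leq 1/2$. On the \textit{major arc} $|x|\leq y$ we
put
\[
\xi =xy^{-3/2},\qquad \lambda =\frac{iy}{\tau }=\frac{1}{1-iy^{1/2}\xi },\qquad
\ell =2\pi \,\im\tau ^{\prime }=\frac{2\pi \,\re\lambda }{y}.
\]
There we have
\begin{equation}
|\lambda -1|\leq y^{1/2}|\xi |,\quad |\lambda |\leq 1,\quad
\re\lambda \geq \tfrac{1}{2},\quad |\arg \lambda |\leq \tfrac{\pi }{4},\quad
\ell \geq \pi /y.  \label{lambda}
\end{equation}
The symbol $O^{\ast }(y^{a})$ denotes a quantity bounded on the major arc by a
constant times $y^{a}$ times a fixed power of $1+|\xi |$.

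Modes are recovered from $F_{M}$ by integration. Set
\begin{equation}
z_{j}=2\pi i(t_{j}+s_{j}\tau ),\qquad s_{j}=\frac{2j-1}{2r},\qquad
t_{j}\in \mathbb{R}/\mathbb{Z}.  \label{contour}
\end{equation}
These points lie in the domain of Theorem \ref{zhu}(i), so
\begin{equation}
\Tr_{M}o_{m_{1}}(v_{1})\cdots o_{m_{r}}(v_{r})q^{L(0)-c/24}
=\int F_{M}(v,z;\tau )\prod_{j}e^{m_{j}z_{j}}dt_{j}.  \label{fourier}
\end{equation}
Note that $|e^{m_{j}z_{j}}|\leq e^{2\pi A}$. On the major arc we pass to the
points
\begin{equation}
w_{j}=z_{j}/\tau =2\pi is_{j}+2\pi \lambda t_{j}/y,\qquad \re w_{j}=\ell t_{j}.
\label{wj}
\end{equation}
By (\ref{lambda}) they are $\sqrt{2}\pi /r$-separated for all real $t_{j}$. For
arbitrary states $u_{j}$ define
\[
f(u,w)=\frac{\sum_{N}S_{MN}F_{N}(u,w;\tau ^{\prime })}
{\sum_{N}S_{MN}Z_{N}(\tau ^{\prime })}.
\]
In the situation of Theorem \ref{zhu}(iv) we then have
$F_{M}(v,z;\tau )/Z_{M}(\tau )=\tau ^{-K}f(v,w)$.

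\begin{lemma}
\label{approx} On the major arc,
\begin{equation}
Z_{M}(\tau )=S_{MV}\,e^{\pi ic/12\tau }(1+O(e^{-\epsilon /y})).  \label{Zasym}
\end{equation}
If $w$ is $\delta $-separated and $d(w)\leq (1-1/r)\ell $, then
\begin{equation}
f^{T}(u,w)=G^{T}(u,w)+O(e^{-\epsilon /y}).  \label{fG}
\end{equation}
\end{lemma}

\textbf{Proof.} Put $q^{\prime }=e^{2\pi i\tau ^{\prime }}$, so that
$|q^{\prime }|=e^{-\ell }$. Since $h_{N}>0$ for $N\not\simeq V$,
\[
q^{\prime \,c/24}Z_{N}(u,\tau ^{\prime })
=\delta _{N,V}\,\phi (u)+O(e^{-\epsilon \ell }).
\]
This gives (\ref{Zasym}). By (\ref{Pk}), $P_{k}(w_{i}-w_{j},\tau ^{\prime })$
differs by $O(e^{-\ell /r})$ from its value at $q^{\prime }=0$, and that value is
bounded. The same is true of $E_{k}(\tau ^{\prime })$. Theorem \ref{zhu}(ii) now
gives
\[
q^{\prime \,c/24}F_{N}(u,w;\tau ^{\prime })
=\delta _{N,V}\sum_{\alpha }R_{\alpha }(w,i\infty )\phi (u_{\alpha })
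+O(e^{-\epsilon \ell }).
\]
The sum is the leading coefficient of the trace over $V$, which is $G(u,w)$.
Hence $f(B)=G(B)+O(e^{-\epsilon /y})$ for the full set, and in the same way for
every subset $B$. The $G(B)$ are bounded, and $f^{T}$ is a fixed polynomial in
the $f(B)$. This proves (\ref{fG}). $\qed$

\medskip For a non-empty subset $B$ put
\[
I_{B}(u)=\int f^{T}(B)\prod_{j\in B}e^{m_{j}z_{j}}dt_{j}.
\]

\begin{proposition}
\label{cumulants} We have $I_{B}(u)=0$ unless $\sum_{j\in B}m_{j}=0$. In that
case, on the major arc, $I_{B}(u)=O(y^{|B|-1})$, and more precisely
\begin{eqnarray*}
I_{\{j\}}(u) &=&\phi (u_{j})+O(e^{-\epsilon /y}), \\
I_{\{i,j\}}(u) &=&y\,W(u_{i},u_{j};m_{i}y)+O^{\ast }(y^{3/2})\qquad (i<j).
\end{eqnarray*}
\end{proposition}

\textbf{Proof.} By Cauchy's theorem the integral is unchanged when the $s_{j}$
are moved in $(0,1)$ without altering their order. So we may assume that
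$B=\{1,\ldots ,r\}$. The vanishing follows from translation invariance, and the
case $r=1$ from (\ref{fG}).

Adding an integer to $t_{j}$ moves $w_{j}$ by a period of $f$. Cut the circle
$\mathbb{R}/\mathbb{Z}$ at the largest gap between the $t_{j}$. This gives real
representatives in an interval of length at most $1-1/r$, to which (\ref{fG})
applies. For them $d(w)\geq \ell \max_{j}\Vert t_{j}-t_{r}\Vert $, where
$\Vert \cdot \Vert $ is the distance to $\mathbb{Z}$. By Lemma \ref{cluster},
\[
f^{T}=O\big(e^{-\ell \max_{j}\Vert t_{j}-t_{r}\Vert }\big)+O(e^{-\epsilon /y}).
\]
Integration gives $O(\ell ^{1-r})=O(y^{r-1})$.

Finally let $r=2$, $m=m_{1}=-m_{2}$ and $\nu =my$. Take
$t=t_{1}-t_{2}\in \lbrack -\frac{1}{2},\frac{1}{2}]$ and put $s=2\pi t/y$. Then
$w_{1}-w_{2}=\lambda s-\pi i$ and
$e^{m(z_{1}-z_{2})}=e^{\pi \nu }e^{-\pi imx}e^{i\nu s}$. By (\ref{fG}),
\[
I_{B}(u)=\frac{y}{2\pi }e^{\pi \nu }e^{-\pi imx}\int_{-\pi /y}^{\pi /y}
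G^{T}(u_{1},\lambda s-\pi i;u_{2},0)e^{i\nu s}ds+O(e^{-\epsilon /y}).
\]
Here $mx=\nu y^{1/2}\xi $. For $\lambda ^{\prime }$ on the segment from $1$ to
$\lambda $, the point $\lambda ^{\prime }s-\pi i$ has distance at least
$\pi /\sqrt{2}$ from $2\pi i\mathbb{Z}$, and its real part has modulus at least
$|s|/2$. By Lemma \ref{cluster} and Cauchy's estimate, replacing $\lambda $ by
$1$ changes the integrand by $O(y^{1/2}|\xi s|e^{-|s|/2})$. Extending the
integral to $\mathbb{R}$ costs $O(e^{-\epsilon /y})$. Now compare with
(\ref{Wdef}). $\qed$

\medskip Away from the major arc a crude bound is enough.

\begin{lemma}
\label{minor} There is a constant $b$ such that, for $y\leq |x|\leq 1/2$,
\[
\Tr_{M}o_{m_{1}}(v_{1})\cdots o_{m_{r}}(v_{r})q^{L(0)-c/24}
=O(y^{-b}e^{\pi c/24y}).
\]
\end{lemma}

\textbf{Proof.} On the contours (\ref{contour}) we have
$2\pi y/r\leq |\re(z_{i}-z_{j})|\leq 2\pi y(1-1/r)$ for $i\neq j$. So by
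(\ref{Pk}) every $P_{k}(z_{i}-z_{j},\tau )$ is bounded by a power of $1/y$, as is
every $E_{k}(\tau )$. By (\ref{fourier}) and Theorem \ref{zhu}(ii), it remains to
bound $Z_{M}(u,\tau )$ for $u\in V_{[k]}$.

Choose an element of $SL_{2}(\mathbb{Z})$, with lower row $(\gamma ,\delta )$,
that sends $\tau $ to a point $\tau _{1}$ of the standard fundamental domain. For
small $y$ we have $\gamma \neq 0$. Then $|\gamma \tau +\delta |^{2}\geq 2y^{2}$:
this is clear for $|\gamma |\geq 2$, and for $|\gamma |=1$ it follows from
$y\leq |x|\leq 1/2$. Hence $\im\tau _{1}\leq 1/(2y)$. By Theorem \ref{zhu}(iii)
and $h_{N}\geq 0$,
\[
Z_{M}(u,\tau )=O\big(y^{-k}\max_{N}|Z_{N}(u,\tau _{1})|\big)
=O(y^{-k}e^{\pi c/24y}).\quad \qed
\]

We come to the main result. For $v\in V_{[k]}$ put $\hat{v}=i^{-k}v$ and
\begin{equation}
X(v,m)=y^{k-1/2}\big(o_{m}(v)-\delta _{m,0}\,y^{-k}\phi (\hat{v})\big).
\label{Xdef}
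\end{equation}
For $u\in V_{[k^{\prime }]}$ and $v\in V_{[k]}$ define the covariance
\begin{equation}
C(u,m^{\prime };v,m)=\delta _{m^{\prime }+m,0}\Big(W(\hat{u},\hat{v};m^{\prime }y)
-\delta _{m,0}\frac{6}{\pi c}\,k^{\prime }k\,\phi (\hat{u})\phi (\hat{v})\Big).
\label{Cdef}
\end{equation}
Let $\tr_{n}$ be the trace over $M_{n}$ divided by $\dim M_{n}$. It is taken to
be zero on operators that change the weight.

\begin{theorem}
\label{main} Let $v_{j}\in V_{[k_{j}]}$ for $1\leq j\leq r$. As
$n\rightarrow \infty $, uniformly for $|m_{j}|\leq A/y$,
\begin{equation}
\tr_{n}X(v_{1},m_{1})\cdots X(v_{r},m_{r})
=\sum_{\sigma \in \mathcal{F}(r)}\ \prod_{(ij)}C(v_{i},m_{i};v_{j},m_{j})
+O(n^{-1/4}),  \label{wick}
\end{equation}
where the product is over the transpositions of $\sigma $.
\end{theorem}

\textbf{Proof.} Let $X$ be the product on the left. Holding $y$ and the $m_{j}$
fixed, we have
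\begin{equation}
\Tr_{M_{n}}X=\int_{-1/2}^{1/2}\Tr_{M}(Xq^{L(0)-c/24})\,e^{-2\pi iE\tau }dx.
\label{circle}
\end{equation}
As $|e^{-2\pi iE\tau }|=e^{\pi c/12y}$, Lemma \ref{minor} shows that the range
$|x|\geq y$ contributes at most a power of $1/y$ times $e^{\pi c/8y}$.

On the major arc let
$\langle X\rangle =\Tr_{M}(Xq^{L(0)-c/24})/Z_{M}(\tau )$. Apply (\ref{trunc}) to
the expectations of the ordered subproducts of $X$, and call the truncated
quantities $\kappa _{B}$. Subtracting a scalar from one factor affects only the
corresponding singleton. Also $y^{k}\tau ^{-k}v=\lambda ^{k}\hat{v}$ for
$v\in V_{[k]}$. So (\ref{fourier}) and Theorem \ref{zhu}(iv) give
\begin{eqnarray*}
\kappa _{\{j\}} &=&y^{-1/2}\big(\lambda ^{k_{j}}I_{\{j\}}(\hat{v})
-\delta _{m_{j},0}\phi (\hat{v}_{j})\big), \\
\kappa _{B} &=&y^{-|B|/2}\lambda ^{\sum_{j\in B}k_{j}}I_{B}(\hat{v})
\qquad (|B|\geq 2).
\end{eqnarray*}
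Put $\alpha _{j}=\delta _{m_{j},0}k_{j}\phi (\hat{v}_{j})$ and
$W_{ij}=\delta _{m_{i}+m_{j},0}W(\hat{v}_{i},\hat{v}_{j};m_{i}y)$. Since
$\lambda ^{k}=1+iky^{1/2}\xi +O(y\xi ^{2})$, Proposition \ref{cumulants} yields
\[
\kappa _{\{j\}}=i\xi \alpha _{j}+O^{\ast }(y^{1/2}),\qquad
\kappa _{\{i,j\}}=W_{ij}+O^{\ast }(y^{1/2}),
\]
and $\kappa _{B}=O(y^{1/2})$ for $|B|\geq 3$. Only partitions into blocks of
sizes one and two survive, and these are the involutions:
\begin{equation}
\langle X\rangle =\sum_{\sigma \in \mathrm{Inv}(r)}\ \prod_{(ij)}W_{ij}
\prod_{\sigma (j)=j}i\xi \alpha _{j}+O^{\ast }(y^{1/2}).  \label{involutions}
\end{equation}

By (\ref{ydef}) we have the exact identity
\[
\frac{\pi ic}{12\tau }-2\pi iE\tau
=\frac{\pi c}{6y}-\frac{\pi c}{12}\lambda \xi ^{2}.
\]
Together with (\ref{Zasym}), this shows that the major arc contributes
\[
S_{MV}\,y^{3/2}e^{\pi c/6y}\int_{|\xi |\leq y^{-1/2}}
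e^{-\pi c\lambda \xi ^{2}/12}\,\langle X\rangle \,
(1+O(e^{-\epsilon /y}))\,d\xi
\]
to (\ref{circle}). By (\ref{lambda}) the exponential in the integrand equals
$e^{-\pi c\xi ^{2}/12}+O(y^{1/2}|\xi |^{3}e^{-\pi c\xi ^{2}/24})$. So all error
terms integrate to $O(y^{1/2})$, and the range may be extended to $\mathbb{R}$.
The range $|x|\geq y$ is exponentially smaller than the prefactor. Taking $X=1$
gives the Cardy formula
\begin{equation}
\dim M_{n}=S_{MV}\sqrt{12/c}\;y^{3/2}e^{2\pi \sqrt{cE/6}}\,(1+O(y^{1/2})).
\label{cardy}
\end{equation}
In general, $\tr_{n}X$ is within $O(y^{1/2})$ of the mean of the sum in
(\ref{involutions}) over a centred normal variable $\xi $ of variance
$6/\pi c$. Taking this mean pairs the fixed points of $\sigma $ in all possible
ways, a pair $\{i,j\}$ having weight $-(6/\pi c)\alpha _{i}\alpha _{j}$. The
result is (\ref{wick}). $\qed$

\section{The Statistical Properties of Modes}

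We begin by putting the covariance of zero modes in a simpler form. For
$v\in V_{[k]}$ let $v^{(j)}=i^{j-k}v_{j,0}$ if $j\neq 2$, and let $v^{(2)}$ be
the component of $i^{2-k}v_{2,0}$ orthogonal to $\omega $. By Lemma \ref{decomp},
$i^{j-k}=\pm 1$ whenever $v_{j,0}\neq 0$.

\begin{proposition}
\label{covariance} We have
\[
\Sigma (u,v):=C(u,0;v,0)
=\sum_{j\geq 1}\frac{(j-1)!^{2}}{2\pi (2j-1)!}\,(u^{(j)}|v^{(j)}).
\]
\end{proposition}

\textbf{Proof.} By Lemma \ref{Wformula}, $W(\hat{u},\hat{v};0)$ is the stated sum
without the projection in degree $2$. Now $X(\tilde{\omega},0)$ vanishes on
$M_{n}$ by (\ref{ydef}), so Theorem \ref{main} forces
$C(\tilde{\omega},0;v,0)=0$. As $g_{2}(0)=1/12\pi $, this says that
$k\phi (\hat{v})=\frac{1}{6}(\omega |i^{2-k}v_{2,0})$. Substitute this, and the
same identity for $u$, in (\ref{Cdef}). Since $(\omega |\omega )=c/2$, the
subtracted term is exactly the contribution of the components along $\omega $.
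$\qed$

\medskip For the rest of this section $V$ is unitary, with antilinear involution
$\theta $, and $M$ is a unitary module \cite{DL}. By definition the adjoint of
$o_{m}(v)$ is then $o_{-m}(e^{L(1)}(-1)^{L(0)}\theta v)$. Call $v\in V_{[k]}$
\textit{hermitian} if $\theta v=(-1)^{k}v$. Such states span $V_{[k]}$, and by
Lemma \ref{decomp} they satisfy $o_{m}(v)^{\ast }=o_{-m}(v)$.

\begin{corollary}
\label{clt} Let $v\in V_{[k]}$ be hermitian, $k\geq 1$. The eigenvalue
distribution of $X(v,0)$ on $M_{n}$ converges, with all moments, to the centred
normal law of variance $\Sigma (v,v)$. This variance is zero if and only if
$v\in \mathbb{C}\tilde{\omega}+L[-1]V$, in which case $o_{0}(v)$ is a scalar on
every level. For finitely many hermitian states with commuting zero modes, the
joint eigenvalue distribution converges to the centred normal law with covariance
$\Sigma $.
\end{corollary}

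\textbf{Proof.} The right side of (\ref{wick}) gives the moments of a normal law,
and such a law is determined by its moments. The $v^{(j)}$ are fixed by
$(-1)^{j}\theta $, so $(v^{(j)}|v^{(j)})=\Vert v^{(j)}\Vert ^{2}$. If
$\Sigma (v,v)=0$ then $v^{(k)}=0$, and Lemma \ref{decomp} shows that
$v\in \mathbb{C}\tilde{\omega}+L[-1]V$. The converse holds because
$o_{0}(L[-1]V)=0$. $\qed$

\medskip The quantum KdV charges $I_{2k-1}$ are commuting zero modes of hermitian
states in $V_{[2k]}$, so they are jointly normal in the limit. For example
$I_{3}=o_{0}(v)$ with $v=L[-2]\tilde{\omega}$, and
$\phi (v)=c(5c+22)/2880$. The only non-zero $v^{(j)}$ is
$v^{(4)}=L(-2)^{2}\vac-\frac{3}{5}L(-4)\vac$, of squared norm $c(5c+22)/10$.
Hence the eigenvalues of $I_{3}$ on $M_{n}$ are asymptotically normal with
\begin{equation}
\text{centre}\ \ \frac{c(5c+22)}{2880}\,y^{-4},\qquad
\text{variance}\ \ \frac{c(5c+22)}{2800\pi }\,y^{-7}.  \label{I3}
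\end{equation}
Restoring the term subtracted in (\ref{Cdef}) reproduces the thermal variance
\cite[(3.11)]{MNRT}. As another example, let $v$ be a hermitian primary of weight
$2$ and norm $1$ in the Moonshine module. On the space of weight $n$, the
eigenvalues of $n^{-3/4}o_{0}(v)$ become normal with mean $0$ and variance
$1/12\pi $.

Next we give the diagonal part of the ETH. The levels are highly degenerate, so
it matters that the basis may be chosen freely. It may for instance diagonalize
the KdV charges.

\begin{corollary}
\label{weak} Let $v\in V_{[k]}$ be hermitian and let $\epsilon ,b>0$. In any
orthonormal basis of $M_{n}$, all but a proportion $O(n^{-b})$ of the basis
vectors $e$ satisfy
\[
|y^{k}\langle e,o_{0}(v)e\rangle -\phi (\hat{v})|\leq n^{-1/4+\epsilon }.
\]
The implied constant does not depend on the basis.
\end{corollary}

\textbf{Proof.} Let $X=X(v,0)$. By Jensen's inequality the average of
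$\langle e,Xe\rangle ^{2p}$ over the basis is at most $\tr_{n}X^{2p}$, which is
bounded. Apply Markov's inequality with $p$ large. $\qed$

\medskip For the off-diagonal part we take $v$ to be a hermitian primary of
weight $k\geq 1$ and norm $1$. Then $\phi (v)=0$ and, by Lemma \ref{Wformula},
\begin{equation}
W(\hat{v},\hat{v};\nu )=e^{\pi \nu }g_{k}(\nu ).  \label{Wprimary}
\end{equation}

\begin{corollary}
\label{ansatz} Let $m=m(n)$ satisfy $my\rightarrow \nu \in \mathbb{R}$, and put
$D=\dim M_{n}$, $D^{\prime }=\dim M_{n-m}$. Let $e\in M_{n}$ and
$e^{\prime }\in M_{n-m}$ be independent uniformly distributed unit vectors. Then
\[
(DD^{\prime })^{1/4}\,y^{k-1/2}\,\langle e^{\prime },o_{m}(v)e\rangle
\]
converges in law to a centred circular complex Gaussian of variance
\[
g_{k}(\nu )=\frac{|\Gamma (k+i\nu )|^{2}}{2\pi (2k-1)!}.
\]
Its mean square also tends to $g_{k}(\nu )$.
\end{corollary}

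\textbf{Proof.} Let $X=X(v,m)$. By Theorem \ref{main}, $\Vert Xe\Vert ^{2}$ has
mean $\tr_{n}X^{\ast }X\rightarrow e^{-\pi \nu }g_{k}(\nu )$. Its variance is at
most $\tr_{n}(X^{\ast }X)^{2}/(D+1)$, which tends to $0$. Given $e$, the variable
$\sqrt{D^{\prime }}\langle e^{\prime },Xe\rangle $ is distributed as
$\Vert Xe\Vert $ times $\sqrt{D^{\prime }}$ times one coordinate of
$e^{\prime }$. The latter product has mean square $1$ and tends in law to a
standard complex Gaussian. Finally $D/D^{\prime }\rightarrow e^{2\pi \nu }$ by
(\ref{cardy}). $\qed$

\medskip The statement about the mean square is the chiral form of the formula of
\cite{BDD,HKT,RSS}, now for an individual pair of levels. The higher moments in
Theorem \ref{main} also determine the singular values.

\begin{corollary}
\label{planck} Let $m=m(n)>0$ satisfy $my\rightarrow \nu $, and put $X=X(v,m)$.
If $\nu =0$, the eigenvalue distribution of $X^{\ast }X$ on $M_{n}$ converges to
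the exponential law with mean $g_{k}(0)$. If $\nu >0$, it converges to the law
that gives mass $(1-e^{-2\pi \nu })e^{-2\pi \nu j}$ to the point $j\Delta $ for
$j=0,1,2,\ldots $, where
\[
\Delta =\frac{\nu }{(2k-1)!}\prod_{l=1}^{k-1}(l^{2}+\nu ^{2}).
\]
\end{corollary}

\textbf{Proof.} In (\ref{wick}) the ordered pairs $XX^{\ast }$ and $X^{\ast }X$
have limiting covariances $e^{\pi \nu }g_{k}(\nu )$ and
$e^{-\pi \nu }g_{k}(\nu )$, while $XX$ and $X^{\ast }X^{\ast }$ have covariance
zero. For $\nu =0$ this is the Wick rule for a complex Gaussian. For $\nu >0$ the
difference of the two covariances is $2\sinh (\pi \nu )g_{k}(\nu )=\Delta $. We
then have the Wick rule for an oscillator with $[b,b^{\ast }]=\Delta $, in the
Gibbs state with weights proportional to $e^{-2\pi \nu j}$. In both cases the
limit law has exponential tails, and so is determined by its moments. $\qed$

\section{Free Bosons and Verma Modules}

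The rank one Heisenberg VOA $H$ is not rational, but an explicit formula takes
the place of Theorem \ref{zhu}. Let $a$ be the generator, with $(a|a)=1$, and let
$M^{p}$ be the Fock module on which $a(0)=p\in \mathbb{C}$. Lemmas
\ref{decomp}--\ref{Wformula} hold for $H$, since they use only
$H_{0}=\mathbb{C}\vac$ and $L(1)H_{1}=0$.

For $v\in H$ let $v_{p}=e^{pa[1]}v$, which is the result of replacing $a[-1]$ by
$a[-1]+p$. The map $v\mapsto v_{p}$ is an automorphism for the vertex operators
$Y[\,,]$. Under the natural identification of Fock spaces, the modes of $v_{p}$
on $M^{p^{\prime }}$ are the modes of $v$ on $M^{p+p^{\prime }}$.

Suppose that each $v_{j}$ is a monomial in the $a[-l]$. Mason and Tuite
\cite[Section 3]{MT} show that $F_{M^{p}}(v,z;\tau )/Z_{M^{p}}(\tau )$ is a sum,
over the involutions of the set of all factors of these monomials, of a product
over cycles.

\begin{description}
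\item[(a)] A transposition of $a[-l]$ and $a[-l^{\prime }]$ contributes a constant
times $E_{l+l^{\prime }}(\tau )$ if both lie in one state, and a constant times
$P_{l+l^{\prime }}(z_{i}-z_{j},\tau )$ if they lie in different states $v_{i}$
and $v_{j}$. The constant is $1$ when $l=l^{\prime }=1$.

\item[(b)] A fixed factor $a[-l]$ contributes $p\,\delta _{l,1}$.
\end{description}

\noindent They take $p$ in a lattice, but both sides are polynomial in $p$.

In this section $\tr_{n}$ refers to level $n$ of $M^{p}$, and we set
$y=(24n-1)^{-1/2}$ and $\mu =iyp$. We allow $p$ to grow with $n$. For
$v\in H_{[k]}$ define $X(v,m)$ by (\ref{Xdef}) with $\phi (\hat{v}_{\mu })$ in
place of $\phi (\hat{v})$.

\begin{theorem}
\label{boson} Formula (\ref{wick}) holds for $M^{p}$, uniformly for
$|m_{j}|\leq A/y$ and $|p|\leq A/y$. The covariance vanishes unless
$m^{\prime }+m=0$, and
\begin{eqnarray*}
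C(u,m;v,-m) &=&W(\hat{u}_{\mu },\hat{v}_{\mu };my)\qquad (m\neq 0), \\
C(u,0;v,0) &=&\sum_{j\geq 3}(-1)^{j}g_{j}(0)\,
\big((\hat{u}_{\mu })_{j,0}\big|(\hat{v}_{\mu })_{j,0}\big).
\end{eqnarray*}
\end{theorem}

\textbf{Proof.} Put
$f(u,w)=F_{M^{0}}(u,w;\tau ^{\prime })/Z_{M^{0}}(\tau ^{\prime })$. By (a) this
is a polynomial in the $P_{k}$ and $E_{k}$ with $k\geq 2$. It is therefore
elliptic, and it satisfies (\ref{fG}) by the proof of Lemma \ref{approx}. Hence
Proposition \ref{cumulants} holds for this $f$.

Now apply (\ref{anomaly}) in (a). Each pair of factors $a[-1]$ acquires the
additional contraction $\tau /2\pi i$. Such contractions are generated by
averaging over a standard real Gaussian variable $\zeta $, so that
\[
\tau ^{K}\frac{F_{M^{p}}(v,z;\tau )}{Z_{M^{p}}(\tau )}
=\mathbb{E}_{\zeta }\,f(v_{\chi },z/\tau ),\qquad
\chi =\tau p+\zeta \sqrt{\tau /2\pi i}.
\]
It follows that $\langle X\rangle $ is the mean over $\zeta $ of the expression
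in the proof of Theorem \ref{main}, with $I_{B}(\hat{v}_{\chi })$ in place of
$I_{B}(\hat{v})$ and with the new centring. Let $O^{\ast }$ now allow a fixed
power of $1+|\xi |+|\zeta |$. On the major arc
\[
\chi =\mu +y^{1/2}\big(-i\xi \mu +\zeta /\sqrt{2\pi }\big)+O^{\ast }(y),
\]
and $I_{B}(\hat{v}_{\chi })$ is multilinear in states that are polynomials in
$\chi $. Thus blocks of size at least three contribute $O^{\ast }(y^{1/2})$.
Pairs contribute as before, with $\hat{v}_{\mu }$ for $\hat{v}$. A singleton
$v\in H_{[k]}$ with $m=0$ contributes
\[
i\xi \,\alpha (v)+\zeta \,\beta (v)/\sqrt{2\pi }+O^{\ast }(y^{1/2}),
\]
where $\alpha (v)=(k-\mu \partial _{\mu })\phi (\hat{v}_{\mu })$ and
$\beta (v)=\partial _{\mu }\phi (\hat{v}_{\mu })$.

We have $Z_{M^{p}}=q^{p^{2}/2}/\eta (\tau )$, with $\eta $ the Dedekind function,
and the factor $q^{p^{2}/2}$ cancels from (\ref{circle}). On the major arc
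\[
1/\eta (\tau )=y^{1/2}e^{\pi i/12\tau }(1+O^{\ast }(y^{1/2})).
\]
For $y\leq |x|\leq 1/2$, the argument of Lemma \ref{minor} gives
$1/\eta (\tau )=O(e^{\pi /24y})$, while (a) and (b) bound the normalized traces
by a power of $1/y$. The rest of the proof of Theorem \ref{main} therefore
applies with $c=1$. Averaging over $\xi $ and $\zeta $ gives (\ref{wick}) with
the stated covariance for $m\neq 0$, and with
\[
C(u,0;v,0)=W(\hat{u}_{\mu },\hat{v}_{\mu };0)
+\frac{1}{2\pi }\beta (u)\beta (v)-\frac{6}{\pi }\alpha (u)\alpha (v).
\]

Both $X(a,0)$ and $X(\tilde{\omega},0)$ vanish on level $n$, so this expression
is zero for $u=a$ and for $u=\tilde{\omega}$. Since $\alpha (a)=0$ and
$\beta (a)=-i$, the first case gives $\beta (v)=(a|(\hat{v}_{\mu })_{1,0})$. As
$Q_{1}=\mathbb{C}a$, the $\beta $-term cancels the term $j=1$ of Lemma
\ref{Wformula}. Since $\alpha (\tilde{\omega})=1/12$, the second case then gives
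$\alpha (v)=-\frac{1}{6}(\omega |(\hat{v}_{\mu })_{2,0})$. As
$Q_{2}=\mathbb{C}\omega $, the $\alpha $-term cancels the term $j=2$. $\qed$

\medskip We apply this to the Virasoro Verma module $M(c,h)$. Choose $\varrho $
and $p$ with
\[
c=1-12\varrho ^{2},\qquad h=\frac{c-1}{24}+\frac{p^{2}}{2},
\]
and put $T=\frac{1}{2}a[-1]^{2}\vac+\varrho \,a[-2]\vac\in H_{[2]}$. Let $v$ be a
state of $L[0]$-weight $k$ in the universal Virasoro VOA of central charge $c$.
Write $\check{v}\in H_{[k]}$ for the state obtained from $v$ by replacing each
$L[l]$ by $T[l+1]$. We define $X(v,m)$ on $M(c,h)$ using the same centring as for
$\check{v}$.

\begin{corollary}
\label{verma} Fix $c$ and let $h=O(n)$. On level $n$ of $M(c,h)$, formula
(\ref{wick}) holds with the covariance of Theorem \ref{boson} for the states
$\check{v}_{j}$. If $c>1$, $h>0$ and $h/n\rightarrow \rho $, then any finite set
of centred and rescaled KdV charges has a joint normal limit law. The limiting
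variance of $y^{7/2}I_{3}$ is
\[
\frac{c^{2}+10c+70+70\rho }{8400\pi }.
\]
\end{corollary}

\textbf{Proof.} The conformal vector $\omega +\varrho \,a(-2)\vac$ has central
charge $c$ and defines the usual grading of $H$. It therefore leads to the same
$Y[\,,]$ and the same modes $o_{m}$. Subtracting $\frac{c}{24}\vac$ from it gives
$T_{-\varrho }$. Hence $v$ maps to $\check{v}_{-\varrho }\in H$, and acts on
$M^{p+\varrho }$ as $\check{v}$ acts on $M^{p}$. The lowest weight of this
Virasoro module is $h$. For generic $p$ the Verma module is irreducible, and so
is isomorphic to the Fock module by a comparison of dimensions. Traces on level
$n$ are polynomials in $p$, so they agree for all $p$. Since $p=O(1/y)$, Theorem
\ref{boson} applies.

For $c>1$ and $h>0$ the Verma module is unitary and the KdV charges are
self-adjoint. We have $\mu ^{2}\rightarrow -\rho /12$, and may choose the sign of
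$p$ so that $\mu $ converges. The method of moments gives the limit law.

For $I_{3}$ we have, modulo $L[-1]H$,
\[
\check{v}=T[-1]T\equiv \tfrac{1}{4}a[-1]^{4}\vac-\tfrac{c+5}{12}a[-2]^{2}\vac.
\]
By Lemma \ref{decomp}, $(\check{v}_{\mu })_{3,0}=\mu \,a(-1)^{3}\vac$, whose
square is $6\mu ^{2}$. The projection of $a(-2)^{2}\vac$ to $Q_{4}$ has squared
norm $24/5$, so the square of $(\check{v}_{\mu })_{4,0}$ is
$\frac{3}{2}+\frac{(c+5)^{2}}{30}$. It remains to insert $g_{3}(0)=1/60\pi $ and
$g_{4}(0)=1/280\pi $. $\qed$

\begin{thebibliography}{MNRT}

\bibitem[AK]{AK} D. Addabbo and C. A. Keller, Heavy Heisenberg algebras, zero
modes and modularity, arXiv:2610.35749.

\bibitem[BLZ]{BLZ} V. Bazhanov, S. Lukyanov and A. Zamolodchikov, Integrable
structure of conformal field theory, quantum KdV theory and thermodynamic Bethe
ansatz, Commun. Math. Phys. \textbf{177} (1996), 381--398.

\bibitem[BFL]{BFL} A. Belin, Y. Fu and F. La Rocca, Microcanonical operator
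spectrum, BPS chaos and free probability theory, arXiv:2609.22422.

\bibitem[BDD]{BDD} E. Brehm, D. Das and S. Datta, Probing thermality beyond the
diagonal, arXiv:1804.07924.

\bibitem[DKM]{DKM} S. Datta, P. Kraus and B. Michel, Typicality and thermality in
2d CFT, arXiv:1904.00668.

\bibitem[De]{De} J. M. Deutsch, Quantum statistical mechanics in a closed system,
Phys. Rev. A \textbf{43} (1991), 2046--2049.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Modular-invariance of trace
functions in orbifold theory and generalized Moonshine, Commun. Math. Phys.
\textbf{214} (2000), 1--56.

\bibitem[DL]{DL} C. Dong and X. Lin, Unitary vertex operator algebras, J. Algebra
\textbf{397} (2014), 252--277.

\bibitem[DLN]{DLN} C. Dong, X. Lin and S.-H. Ng, Congruence property in conformal
field theory, Algebra Number Theory \textbf{9} (2015), 2121--2166.

\bibitem[EO]{EO} A. Eskin and A. Okounkov, Asymptotics of numbers of branched
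coverings of a torus and volumes of moduli spaces of holomorphic differentials,
Invent. Math. \textbf{145} (2001), 59--103.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
approaches to vertex operator algebras and modules, Mem. Amer. Math. Soc.
\textbf{104} (1993), no. 494.

\bibitem[GVV]{GVV} D. Goderis, A. Verbeure and P. Vets, Non-commutative central
limits, Probab. Theory Related Fields \textbf{82} (1989), 527--544.

\bibitem[HKT]{HKT} Y. Hikida, Y. Kusuki and T. Takayanagi, ETH and modular
invariance of 2D CFTs, arXiv:1804.09658.

\bibitem[H]{H} Y.-Z. Huang, Vertex operator algebras and the Verlinde conjecture,
Commun. Contemp. Math. \textbf{10} (2008), 103--154.

\bibitem[KM]{KM} P. Kraus and A. Maloney, A Cardy formula for three-point
coefficients, or how the black hole got its spots, arXiv:1608.03284.

\bibitem[MNRT]{MNRT} A. Maloney, G. S. Ng, S. F. Ross and I. Tsiares, Generalized
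Gibbs ensemble and the statistics of KdV charges in 2D CFT, arXiv:1810.11054.

\bibitem[MT]{MT} G. Mason and M. P. Tuite, Torus chiral $n$-point functions for
free boson and lattice vertex operator algebras, Commun. Math. Phys.
\textbf{235} (2003), 47--68.

\bibitem[P]{P} S. Pal, Bound on asymptotics of magnitude of three point
coefficients in 2D CFT, arXiv:1906.11223.

\bibitem[RSS]{RSS} A. Romero-Berm\'{u}dez, P. Sabella-Garnier and K. Schalm, A
Cardy formula for off-diagonal three-point coefficients; or, how the geometry
behind the horizon gets disentangled, arXiv:1804.08899.

\bibitem[S]{S} M. Srednicki, The approach to thermal equilibrium in quantized
chaotic systems, J. Phys. A \textbf{32} (1999), 1163--1175.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator
algebras, J. Amer. Math. Soc. \textbf{9} (1996), 237--302.

\end{thebibliography}

\end{document}
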